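\documentclass[aps,prc,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Jet quenching and event-wise mean-$p_t$ fluctuations:\\
two-sided bounds from the nuclear modification factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from energy conservation and the steep fall of the minijet spectrum, we derive how much jet quenching reduces event-wise mean-$p_t$ fluctuations. For independent minijets and a linear medium response, we bound the reduction from both sides by the parton nuclear modification factor $R$. In the simplest case the surviving fraction $Q$ of the removable fluctuations satisfies $R\le Q\le R^{1-1/(\beta-2)}$, where $\beta$ is the spectral index. This holds for any geometry and any energy-loss mechanism in which harder partons retain larger energy fractions. We extend the bounds to higher cumulants and give the full fluctuation distribution for the solvable BDMPS cascade. Independent hadronic absorption with the same inclusive spectra falls on the other side of the lower bound.\\[1ex]
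PACS numbers: 25.75.Gz, 25.75.Bh\\
Keywords: jet quenching, mean-$p_t$ fluctuations, minijets, heavy ion collision
\end{abstract}
\maketitle

\section{Introduction}

Minijets are abundant in heavy ion collisions at RHIC and the LHC \cite{KLL}, and they lose energy in the quark-gluon plasma \cite{Quench,BDMPS}. Liu and Trainor \cite{LT} showed that both facts are reflected in fluctuations of the event-wise mean transverse momentum $\langle p_t\rangle$. In central Hijing Au-Au events, jets raised the measure $\Delta\sigma_{p_t}$ from 7.2 to 34.5 MeV/c, and quenching lowered it to 24.9 MeV/c. They proposed this reduction as a probe of prehadronic dissipation, provided hadronic rescattering is negligible.

Later work resolved the minijet correlations in angle \cite{LPT} and followed them to LHC energies \cite{TrainorLHC}. Quenching has been included in three ways. PHENIX embedded unmodified jets at a rate scaled by $R_{AA}$ \cite{Phenix}, an ansatz linear in the suppression. Relaxation-time transport multiplies initial correlations by the square of a survival probability \cite{Gavin}. Hydrodynamic calculations follow the deposited energy for a chosen energy-loss model \cite{Hydro}. Separately, the multi-gluon densities of the medium-induced cascade have been found exactly \cite{BIM,EI1,EI2}. Fluctuations of the source size are now a well-established further contribution \cite{Size}, which makes control of the minijet part important. To our knowledge, no relation between that part and the amount of quenching has been established independently of the mechanism.

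In this Letter we derive such a relation, Eqs.~(\ref{main}) and (\ref{Q}). It shows when quenching must reduce the fluctuations, and it turns the PHENIX ansatz into a lower bound with a controlled error. For $\beta=6$ and $R=0.2$, its simplest form gives $0.20\le Q\le0.30$, whereas a quadratic law gives 0.04. All results are analytic.

\section{Event Model}

Let $n$ be the accepted multiplicity, and let $\hat p_t$ and $\sigma^2_{\hat p_t}$ be the inclusive mean and variance. Give each accepted hadron the weight $x_j=p_{tj}-\hat p_t$ and every other hadron the weight zero. With $X=\sum_jx_j=n(\langle p_t\rangle-\hat p_t)$, the measure of \cite{LT}, in the large-multiplicity form used in \cite{LPT}, is
\begin{equation}\label{measure}
2\bar n\,\sigma_{\hat p_t}\Delta\sigma_{p_t}={\rm Var}\,X-\overline{\textstyle\sum_jx_j^2}.
\end{equation}
We call the right side the \emph{pair cumulant}. It adds over independent sources \cite{Phi}. We work at fixed collision geometry and make four assumptions.

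(i) Primary partons with transverse energy $E\ge\omega_0$ form a Poisson process with spectrum $\nu(E)$. The function $E^\beta\nu(E)$ is nonincreasing for some $\beta>3$. Softer partons belong to the bulk. Dijets are added in Sec.~\ref{sec:ext}.

(ii) Each primary, independently of the others, turns into escaping partons with energies $\omega_i\ge\omega_0$ and a deposit $\epsilon=E-\sum_i\omega_i\ge0$. Angle brackets around such quantities denote the average over this process, including the path through the medium.

(iii) Escaping partons hadronize independently of each other and of the bulk. The hadrons from a parton of energy $\omega$ contribute a mean $m(\omega)$ to $X$ and have pair cumulant $c(\omega)$. These functions include the acceptance.

(iv) The bulk responds linearly. A deposit $\epsilon$ adds $\kappa\epsilon$ to the mean of $X$ and $c_1\epsilon$ to the pair cumulant. We take $\kappa\ge0$, so heating does not lower the mean $p_t$.

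Let $a\ge\kappa$ be a constant with $m(\omega)\le a\omega$. Energy conservation allows $a=1$.

Given the partonic state, one primary shifts the mean of $X$ by
\begin{equation}\label{Y}
Y=\kappa\epsilon+\sum_im(\omega_i)=\kappa E+\sum_i\mu(\omega_i),
\end{equation}
where $\mu=m-\kappa\omega$. A Poisson sum of such shifts has variance $\int\nu\langle Y^2\rangle$. By the law of total variance, Eq.~(\ref{measure}) is a bulk term plus the minijet term
\begin{equation}\label{C}
C=\int dE\,\nu(E)\Big\langle Y^2+\sum_ic(\omega_i)+c_1\epsilon\Big\rangle .
\end{equation}
Transparent and fully opaque media give
\begin{equation}
C_0=\int\nu\,(m^2+c),\qquad C_\infty=\int\nu\,(\kappa^2E^2+c_1E).
\end{equation}
Both are evaluated with the same reference value $\hat p_t$ as $C$. In general $C_\infty\ne0$, because the deposited energy fluctuates. Define
\begin{equation}
G=m^2-\kappa^2\omega^2,\qquad F=G+c-c_1\omega .
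\end{equation}
Then $C_0-C_\infty=\int\nu F$ is the part that complete quenching removes. Its surviving fraction is
\begin{equation}
Q=(C-C_\infty)/(C_0-C_\infty).
\end{equation}

Finally, let $N(\omega|E)$ be the mean spectrum of partons escaping from one primary, and set
\begin{equation}\label{Rj}
\nu(\omega)R_j(\omega)=\int dE\,\nu(E)\,(E/\omega)^jN(\omega|E).
\end{equation}
$R\equiv R_0$ is the parton nuclear modification factor.

\section{Bounds on Fluctuations}

Adding and subtracting $\sum_iG(\omega_i)$ in Eq.~(\ref{C}) gives
\begin{equation}\label{split}
C=C_\infty+\int\nu RF+\Delta,\qquad\Delta=\int\nu\,\langle D\rangle,
\end{equation}
where, with $\mu_i=\mu(\omega_i)$,
\begin{align}\label{D}
D&=Y^2-\kappa^2E^2-\sum_iG(\omega_i)\nonumber\\
&=2\kappa\sum_i(E-\omega_i)\mu_i+\sum_{i\ne j}\mu_i\mu_j .
\end{align}
The first two terms of Eq.~(\ref{split}) describe jets that are either untouched or absorbed whole. All further dependence on the mechanism lies in $\Delta$, which we bound in two steps.

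\subsection{Energy conservation}

By Eq.~(\ref{Y}), $Y/E$ is an average of $\kappa$ and the numbers $m(\omega_i)/\omega_i$, with weights $\epsilon/E$ and $\omega_i/E$. Convexity gives
\begin{equation}\label{convex}
Y^2\le E\Big[\kappa^2\epsilon+\sum_i\frac{m(\omega_i)^2}{\omega_i}\Big]
=\kappa^2E^2+\sum_i\frac{E}{\omega_i}G(\omega_i).
\end{equation}
Hence $D\le\sum_i(E/\omega_i-1)G(\omega_i)$.

For the other direction write $f^\pm=\max(\pm f,0)$. Since $\sum_{j\ne i}\mu_j^+\le(a-\kappa)(E-\omega_i)$, the last sum in Eq.~(\ref{D}) is at least $-2(a-\kappa)\sum_i(E-\omega_i)\mu_i^-$. The first term is at least $-2\kappa\sum_i(E-\omega_i)\mu_i^-$. Averaging both estimates with Eq.~(\ref{Rj}) yields
\begin{equation}\label{step1}
-2a\int\nu\,(R_1-R)\,\omega\mu^-\le\Delta\le\int\nu\,(R_1-R)\,G .
\end{equation}
The multi-parton correlations have been eliminated in favor of the one-body quantity $R_1\ge R$.

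\subsection{Spectrum steepness}

A steep spectrum biases escaping partons toward small energy loss \cite{BDMS}. To turn this bias into an inequality, we require that the medium does not amplify the spectrum $E^{-\alpha}$ for some $\alpha\le2$:
\begin{equation}\label{alpha}
\int dE\,(\omega/E)^\alpha N(\omega|E)\le1 .
\end{equation}
The integrand defines a measure $P$ on $E\ge\omega$ with total weight at most one. Put $t(E)=E^\alpha\nu(E)/[\omega^\alpha\nu(\omega)]$, so that $R=\int t\,dP$. Assumption (i) gives $t\le(\omega/E)^{\beta-\alpha}$. Thus $R\le1$ and $E/\omega\le t^{-1/(\beta-\alpha)}$. For $0\le j<\beta-\alpha$, H\"older's inequality now gives
\begin{equation}\label{holder}
R_j\le\int t^{1-j/(\beta-\alpha)}dP\le R^{\,1-j/(\beta-\alpha)} .
\end{equation}

Condition (\ref{alpha}) covers the standard mechanisms. If one parton escapes with an $E$-independent distribution of absolute or fractional energy loss, it holds with $\alpha=0$ or $\alpha=1$ respectively. In both cases the integral is just a probability.

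Next consider a cascade in which a parton splits with symmetric rate $\frac12\Gamma(z,\omega)dz$, possibly time dependent. Its mean spectrum $g$ obeys
\begin{equation}
\dot g(\omega)=\int_0^1\!dz\Big[\frac{\Gamma(z,\omega/z)}{z}\,g\Big(\frac\omega z\Big)-z\Gamma(z,\omega)g(\omega)\Big].
\end{equation}
For $g=\omega^{-\alpha}$ the integrand is nonpositive if $\omega^{2-\alpha}\Gamma$ is nonincreasing in $\omega$. With a cutoff on $z$ and $1-z$, the evolution preserves the ordering of spectra, since the gain term is nonnegative. A spectrum starting at $\omega^{-\alpha}$ therefore never exceeds it, which is Eq.~(\ref{alpha}). This inequality survives removal of the cutoff and averaging over paths. The BDMPS rate $\Gamma\propto K(z)/\sqrt\omega$ \cite{BDMPS} gives $\alpha=3/2$ for any kernel $K$. This is the turbulent fixed point of \cite{BIM}.

More generally, tag a random unit of the primary energy. Let $\xi=\omega_i/E$ if it ends in parton $i$, and $\xi=0$ if it is deposited. Call a mechanism \emph{ordered} if the probability of $\xi>y$ is nondecreasing in $E$ for every $y$. In words, harder partons retain larger fractions.

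Every ordered mechanism satisfies Eq.~(\ref{alpha}) with $\alpha=2$. To see this, write $\xi=\xi(E,v)$, with $v$ a uniformly distributed quantile. At fixed $v$, the map $\ln E\mapsto\ln\omega=\ln E+\ln\xi(E,v)$ never shrinks an interval. It therefore carries $d\ln E$ to a density of at most one in $\ln\omega$. The tagged energy has distribution $(\omega/E)N\,d\omega$, so the $v$ average of this density is $\int dE\,(\omega/E)^2N$, as required.

\subsection{Fluctuations versus yield}

Combining Eqs.~(\ref{step1}) and (\ref{holder}) gives the main result. With $\theta=1-1/(\beta-\alpha)$,
\begin{equation}\label{main}
-2a\!\int\!\nu\,(R^\theta-R)\,\omega\mu^-\le\Delta\le\int\!\nu\,(R^\theta-R)\,G^+ .
\end{equation}
No further property of hadronization or acceptance has been used. The factor $R^\theta-R$ never exceeds $(1-\theta)\theta^{\theta/(1-\theta)}$, which is below 0.11 for $\beta\ge6$.

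Call the jets \emph{hard} if $\mu\ge0$. An escaping parton then raises $X$ at least as much as the same energy would if deposited. For hard jets, let $\eta>0$ be a constant with $G\le\eta F$. One may take $\eta=1$ if $c\ge c_1\omega$, in particular for Poisson emission ($c=c_1=0$). Define $\bar R=\int\nu FR/\int\nu F$. Equation~(\ref{main}) and concavity of $R^\theta$ give
\begin{equation}\label{Q}
\bar R\le Q\le\bar R+\eta\,(\bar R^{\,\theta}-\bar R).
\end{equation}

For $\eta=1$ this reads $\bar R\le Q\le\bar R^{\,\theta}$, with examples in Table~\ref{tbl}. It can be inverted to $Q^{1/\theta}\le\bar R\le Q$, which calibrates the fluctuations as a measure of minijet suppression. For general $\eta$, the inequality $R^\theta\le1-\theta(1-R)$ gives
\begin{equation}\label{reduce}
\Big(1-\frac{\eta}{\beta-\alpha}\Big)(1-\bar R)\le1-Q\le1-\bar R .
\end{equation}
Quenching of hard jets therefore must reduce $C$ whenever $\eta<\beta-\alpha$ and $\bar R<1$.

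\begin{table}[tb]
\caption{Upper limits on $Q$ from Eq.~(\ref{Q}) for $\beta=6$ and $\eta=1$. The lower limit is $\bar R$ in every row.\label{tbl}}
\begin{tabular}{|l||c|c|c|c|}
\hline
mechanism & $\alpha$ & $\theta$ & $\bar R=0.5$ & $\bar R=0.2$\\
\hline\hline
absolute loss & 0 & 5/6 & 0.561 & 0.262\\
fractional loss & 1 & 4/5 & 0.574 & 0.276\\
BDMPS cascade & 3/2 & 7/9 & 0.583 & 0.286\\
any ordered & 2 & 3/4 & 0.595 & 0.299\\
\hline
\end{tabular}
\end{table}

Both sides of Eq.~(\ref{Q}) are attained. Whole-jet absorption gives $D=0$ and $Q=\bar R$. For the upper side take $\nu\propto E^{-\beta}$ and $c=c_1=0$, and split every primary into $L$ equal parts. This mechanism is ordered and has $R=L^{2-\beta}$. Equation~(\ref{convex}) is then an equality, so $Q=L^{3-\beta}=R^\theta$ with $\alpha=2$. The exponent cannot be improved within the ordered class.

\subsection{Higher cumulants and dijets}\label{sec:ext}

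Skewness and kurtosis of $\langle p_t\rangle$ involve $k$-particle correlations \cite{Skew}. Let $C_k$ be the minijet part of the coefficient of $t^k/k!$ in $\ln\overline{\prod_j(1+tx_j)}$, so that $C_2=C$. For Poisson emission each primary multiplies the conditional mean of the product by $e^{tY}$. Hence $C_k=\int\nu\langle Y^k\rangle$, which is finite for $\beta>k+1$. For hard jets and $G_k=m^k-(\kappa\omega)^k$,
\begin{equation}
\sum_iG_k(\omega_i)\le Y^k-(\kappa E)^k\le\sum_i\Big(\frac E{\omega_i}\Big)^{k-1}G_k(\omega_i).
\end{equation}
The left side follows from the binomial expansion of Eq.~(\ref{Y}), using $E\ge\omega_i$ and dropping nonnegative cross terms. The right side is Eq.~(\ref{convex}) with the $k$th power in place of the square. Define $Q_k$ in analogy with $Q$, and let $\bar R_k$ be the average of $R$ with weight $\nu G_k$. Equation~(\ref{holder}) and concavity give
\begin{equation}\label{Qk}
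\bar R_k\le Q_k\le\bar R_k^{\,1-(k-1)/(\beta-\alpha)} .
\end{equation}
The same two mechanisms attain these limits. A $k$-particle correlation thus retains at least one power of the suppression factor, rather than $k$ powers.

Now suppose that a fraction $\phi$ of the primaries, chosen without bias in energy or path, have an equal-energy partner in the acceptance. The two paths may be correlated in any way. Equation~(\ref{C}) gains the term $\phi\int\nu\langle YY'\rangle$. For hard jets, $\kappa^2E^2\le YY'\le(Y^2+Y'^2)/2$. The new term therefore exceeds its opaque value by an amount between 0 and
\begin{equation}
\phi\int\nu\,\langle Y^2-\kappa^2E^2\rangle\le\phi\int\nu R^\theta G .
\end{equation}
For Poisson emission the left side is $\phi(C-C_\infty)$, and it is reached in the absence of quenching. The total surviving fraction then obeys $\bar R/(1+\phi)\le Q_{\rm tot}\le\bar R^{\,\theta}$.

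\section{Exact Analysis of Fluctuations}

For one mechanism the whole distribution can be found. Take the gluon cascade of \cite{BIM,EI1,EI2}, with splitting rate $K(z)dz/(2\sqrt\omega)$ per unit of $\ell=\bar\alpha_s\int\!\sqrt{\hat q}\,dt$. Here $\hat q$ is the transport coefficient and $\bar\alpha_s=\alpha_sN_c/\pi$. In this section we use the solvable kernel $K_0=[z(1-z)]^{-3/2}$.

\subsection{Generating function}

Let $Z(E,\ell)=\langle\prod_i[1+f(\omega_i)]\rangle$ at fixed $\ell$, with $f=0$ below $\omega_0$. Conditioning on the first splitting gives the usual backward equation \cite{BDIM},
\begin{equation}
\partial_\ell Z(E)=\int_0^1\!\frac{K_0\,dz}{2\sqrt E}\big[Z(zE)Z(E-zE)-Z(E)\big].
\end{equation}
Put $\psi=E^{-3/2}(Z-1)$, which vanishes for $E<\omega_0$. Using the symmetry $z\leftrightarrow1-z$ and writing $y=zE$,
\begin{equation}
\partial_\ell\psi=\tfrac12\psi*\psi+\int_0^E\!\frac{dy}{y^{3/2}}\Big[\psi(E-y)-\frac{\psi(E)}{\sqrt{1-y/E}}\Big],
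\end{equation}
where $*$ denotes convolution. Now
\[
\int_0^E\frac{dy}{y^{3/2}}\Big[\frac1{\sqrt{1-y/E}}-1\Big]=\frac2{\sqrt E}=\int_E^\infty\frac{dy}{y^{3/2}} ,
\]
so the linear term equals $\int_0^\infty dy\,y^{-3/2}[\psi(E-y)-\psi(E)]$. The Laplace transform in $E$ therefore obeys $\partial_\ell\hat\psi=\frac12\hat\psi^2-2\sqrt{\pi s}\,\hat\psi$. Its solution is
\begin{equation}\label{psi}
\hat\psi(s,\ell)=\frac{q\tilde f}{1-(1-q)\tilde f/(4\sqrt{\pi s})},\qquad q=e^{-2\ell\sqrt{\pi s}},
\end{equation}
with $\tilde f(s)=\int_{\omega_0}^\infty d\omega\,\omega^{-3/2}e^{-s\omega}f(\omega)$.

Inverting the first two orders in $f$ reproduces the known one- and two-gluon densities \cite{BIM,EI1}. Equation~(\ref{psi}) sums all the orders, which were obtained individually in \cite{EI2}. Up to a rescaling of $\ell$, this cascade is the Brownian fragmentation of \cite{Bertoin}. Closely related transforms are known for occupation times of Brownian excursions \cite{Occ}.

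Suppose that $\nu(E)=E^{-3/2}\int d\rho(s)\,e^{-sE}$ above $\omega_0$, with $\rho\ge0$. The power law $AE^{-\beta}$ has $d\rho=As^{\beta-5/2}ds/\Gamma(\beta-3/2)$. Let $\chi$ be the joint characteristic function of $n$ and the summed $p_t$, and let $u(\omega)$ be that of one escaping parton. Extend (iv) to all orders, so that a deposit multiplies $\chi$ by $e^{-\lambda\epsilon}$ with ${\rm Re}\,\lambda\ge0$. One primary then contributes the factor $e^{-\lambda E}Z$, with $f=ue^{\lambda\omega}-1$. The Poisson average gives
\begin{equation}\label{chi}
\ln\chi=\ln\chi_\infty+\int d\rho(s)\,\big\langle\hat\psi(s+\lambda,\ell)\big\rangle_\ell ,
\end{equation}
where $\chi_\infty$ is the opaque value and the average is over paths. Fourier inversion determines the entire $\langle p_t\rangle$ distribution at any opacity.

\subsection{Variance and the opaque limit}

By Eq.~(\ref{psi}), the transform $\int dE\,E^{-3/2}e^{-sE}$ takes $\langle\sum_i\mu_i\rangle$ to $q\tilde\mu$. It takes $\langle\sum_{i\ne j}\mu_i\mu_j\rangle$ to $q(1-q)\tilde\mu^2/(2\sqrt{\pi s})$. It takes $\langle\sum_i(E-\omega_i)\mu_i\rangle$ to $-\tilde\mu\,\partial_sq=-\tilde\mu\,q\ln q/(2s)$. Equations~(\ref{split}) and (\ref{D}) become
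\begin{equation}\label{exact}
C-C_\infty=\int\! d\rho\,\Big\langle q\tilde F-\frac{\kappa\tilde\mu}{s}\,q\ln q+\frac{\tilde\mu^2q(1-q)}{2\sqrt{\pi s}}\Big\rangle_{\!\ell}.
\end{equation}

This formula shows that quenching does not always reduce the fluctuations. With an upper cut on $p_t$, the accepted multiplicity of a jet grows more slowly than its energy. Accordingly, take $m$ and $c$ locally bounded with $m=o(\omega)$ and $c=o(\omega^2)$. Also take $\kappa>0$, $\nu=AE^{-\beta}$ and a fixed path length.

As $s\to0$ we have $\tilde\mu\sim-\kappa\sqrt{\pi/s}$ and $\tilde F\sim-\kappa^2\sqrt\pi/(2s^{3/2})$. The bracket in Eq.~(\ref{exact}) behaves as $-\kappa^2\sqrt\pi\,(q^2-2q\ln q)/(2s^{3/2})$. Since $\sqrt s\,\tilde\mu$ and $s^{3/2}\tilde F$ are bounded, we may rescale $s$ by $\ell^{-2}$ and use dominated convergence. With $d=\beta-3$, the result for $\ell\to\infty$ is
\begin{equation}\label{under}
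C-C_\infty\sim-A\kappa^2\,\frac{\Gamma(d)\,(4d+4^{-d})}{(2d+1)\,(\pi\ell^2)^d}.
\end{equation}
Thus $C$ approaches its opaque limit from below. If $C_0>C_\infty$, it has a minimum at finite opacity. The last jets to be stopped are energetic ones, whose energy affects the accepted hadrons more once it is deposited. The effect is small for a steep spectrum, but it shows why hardness is a hypothesis in Eq.~(\ref{Q}).

\section{Centrality Dependence}

In central collisions $\bar R$ is small, and the ratio $\bar R^{\,\theta}/\bar R$ of the two limits grows. Surface emission \cite{Surface} removes this growth. Consider the BDMPS cascade with any kernel $K$, and suppose that the density $w(\ell)$ of path lengths is nonincreasing. This holds for uniform production in a uniform convex medium, since the distance to the exit is uniformly distributed along each chord.

The tagged fraction depends only on $\tau=\ell/\sqrt E$. It jumps from $\xi$ to $z\xi$ at rate $zK(z)dz/\sqrt\xi$. For $p>0$ and any stopping time $T$, Dynkin's formula gives
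\begin{equation}\label{dynkin}
\Phi(p)\Big\langle\int_0^T\xi^{p-1/2}d\tau\Big\rangle=1-\langle\xi(T)^p\rangle ,
\end{equation}
where $\Phi(p)=\int_0^1dz\,zK(z)(1-z^p)$. Here and below, the $\tau$ integral stops when $\xi$ reaches zero.

Write $\nu=E^{-\beta}h(E)$, with $h$ nonincreasing. The energy spectrum $\omega N(\omega|E)$ is the path average of $E\langle\delta(\omega-E\xi)\rangle$. Inserting this in Eq.~(\ref{Rj}) and integrating over $E$ at fixed $\tau$ gives
\begin{equation}
R_j(\omega)=\frac{\sqrt\omega}{h(\omega)}\Big\langle\int_0^\infty\xi^{\beta-5/2-j}\,W(\tau)\,d\tau\Big\rangle ,
\end{equation}
with $W=h(\omega/\xi)\,w(\tau\sqrt{\omega/\xi})$.

Along each history $W$ is nonincreasing. It is therefore a positive superposition of the indicators of $\tau<T_v$, where $T_v$ is the first time at which $W\le v$. Apply Eq.~(\ref{dynkin}) to each $T_v$ with $p=\beta-2-j$. Its right side increases with $p$, so
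\begin{equation}
\Phi(\beta-3)\,R_1\le\Phi(\beta-2)\,R .
\end{equation}
Because $\Phi$ is concave and $\Phi(0)=0$, we obtain $R_1-R\le R/(\beta-3)$. For hard jets Eq.~(\ref{step1}) then gives
\begin{equation}\label{linear}
\bar R\le Q\le\Big(1+\frac{\eta}{\beta-3}\Big)\bar R
\end{equation}
at every opacity.

For the kernel $K_0$, $\Phi(p)=2\sqrt\pi\,\Gamma(p+\frac12)/\Gamma(p)$, and the correction in Eq.~(\ref{linear}) is halved. With $\beta=6$ and $\eta=1$, the ratio $Q/\bar R$ lies between 1 and 4/3 for any kernel, and between 1 and 7/6 for $K_0$.

\section{Hadronic Rescattering}

Attenuation after hadronization could imitate jet quenching, as noted in \cite{LT}. Equation~(\ref{split}) provides a test.

Let an unquenched jet fragment into hadrons with energies $e_j$, where $\sum_je_j=\omega$. Suppose that each hadron survives independently with a momentum-independent probability $S$, and otherwise gives its energy to the bulk. We allow $S$ to vary from jet to jet, independently of the fragmentation, with mean $R(\omega)$. The mean jet-hadron yields and the mean deposit are then the same as for partonic quenching with that $R(\omega)$.

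Put $y_j=x_j$ for a surviving hadron and $y_j=\kappa e_j$ for an absorbed one. The jet contributes to $C$ the mean of
\begin{equation}
\sum_{j\ne l}y_jy_l+\sum_{j\ {\rm absorbed}}(\kappa^2e_j^2+c_1e_j).
\end{equation}
This mean is quadratic in $S$. It equals $m^2+c$ at $S=1$ and $\kappa^2\omega^2+c_1\omega$ at $S=0$. The coefficient of $S^2$ is
\begin{equation}
V(\omega)=\Big\langle\sum_{j\ne l}(x_j-\kappa e_j)(x_l-\kappa e_l)\Big\rangle .
\end{equation}
Equation~(\ref{split}) therefore holds with
\begin{equation}\label{had}
\Delta=-\int\nu\,\langle S(1-S)\rangle\,V .
\end{equation}

For $\kappa=c_1=0$, $V$ is the vacuum pair sum $m^2+c$. A fixed $S$ then gives $Q=S^2$, the relaxation-time law \cite{Gavin}. That law describes independent scattering of particles which are already correlated.

When $V\ge0$, such absorption gives $\Delta\le0$, while partonic quenching of hard jets gives $\Delta\ge0$. Under these conditions a positive $\Delta$ excludes a purely hadronic explanation of this type, and a negative $\Delta$ excludes a purely partonic one. The test applies to correlations within single jets, so any dijet term must first be removed.

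\section{Conclusions}

We have bounded the minijet contribution to $\langle p_t\rangle$ fluctuations from both sides by the parton nuclear modification factor. The reduction observed with one generator in \cite{LT} becomes a quantitative statement for a broad class of energy-loss mechanisms, with an optimal exponent and an extension to higher cumulants. For BDMPS cascades with a nonincreasing path-length density, the surviving fluctuations of hard jets track the yield to within a fixed factor at all opacities. The solvable cascade gives the full distribution, and shows that the reduction can reverse when the acceptance is limited in $p_t$.

These results rest on assumptions (i)--(iv), with one set of hadronization functions for all partons. They concern the minijet term at fixed geometry and fixed reference $\hat p_t$. A comparison with data, which we have not made, must also supply the size fluctuations of the bulk and relate the parton-level $R$ to measured spectra.

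\end{document}
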